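\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\parallel}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{The spreading shape determines the medium\\ for multi-dimensional periodic Fisher-KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
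\maketitle

\begin{abstract}
Localized solutions of a periodic Fisher-KPP equation invade a convex region that grows linearly in time. We show that in dimension $n\ge3$ the shape of this region determines a generic growth rate, up to translation and reflection. The main step holds under an explicit open-gap condition. It states that the spreading speeds in an open set of directions determine the whole principal eigenvalue function of the linearized equation, and in particular the logarithmic Bramson correction. The proof continues the Freidlin-G\"artner formula analytically through the complex Bloch variety.
\end{abstract}

\section{Introduction}

Let $u$ solve
\begin{equation}\label{kpp}
u_t=\Delta u+\mu(x)f(u),\quad t>0,\ x\in\R^n,\qquad u(0,\cdot)=u_0,
\end{equation}
where $0\le u_0\le1$ is nonzero and has compact support. The reaction is smooth and of Fisher-KPP type:
\[
f(0)=f(1)=0,\qquad f'(0)=1,\qquad f'(1)<0,\qquad 0<f(s)\le s\ \text{ on }(0,1).
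\]
The growth rate $\mu$, which we call the medium, is positive and $\Z^n$-periodic. An observer who is too far away to resolve the periodicity cell sees only the asymptotic shape of the invaded region. We ask how much this observer can learn about $\mu$. We first recall what is known about the direct problem and about related inverse problems.

\subsubsection*{Speed and shape}
For $p\in\R^n$, let $H(p)$ be the principal periodic eigenvalue of
\[
\cL(p)=(\nabla-p)\cdot(\nabla-p)+\mu(x).
\]
The minimal speed of pulsating fronts in the direction $e$ is $c^*(e)=\min_{\lambda>0}H(\lambda e)/\lambda$, attained at $\lambda=\lambda^*(e)$; see \cite{bhn}. Freidlin and G\"artner \cite{fg} showed that $u$ spreads along $e$ with speed
\[
w^*(e)=\min_{e\cdot e'>0}\frac{c^*(e')}{e\cdot e'}.
\]
Equivalently, the invaded region is close to $t\cW$, where
\[
\cW=\{v: I(v)\le0\},\qquad I(v)=\sup_p\,\big(p\cdot v-H(p)\big).
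\]
A recent survey is \cite{rossi}.

\subsubsection*{The logarithmic correction}
The front lags behind $t\,\partial\cW$ by a multiple of $\log t$. For constant $\mu$ this is due to Bramson \cite{bram} and G\"artner \cite{gartner}, and for periodic $\mu$ on the line to Hamel, Nolen, Roquejoffre and Ryzhik \cite{hnrr}. Shabani \cite{shabani} treated periodic media in $\R^n$. She showed that the minimizer $e'$ above is unique, and that the front along $e$ lies at
\begin{equation}\label{bramson}
w^*(e)\,t-\frac{n/2+1}{\lambda^*(e')\,e\cdot e'}\log t+O(1).
\end{equation}
The first term of \eqref{bramson} gives one level set of $I$. The second gives the gradient of $I$ on that level set, which looks like independent information.

\subsubsection*{Inverse problems}
The coefficients of a one-dimensional Fisher-KPP equation can be recovered from pointwise measurements of $u$ \cite{rc,cghr}. Such data resolve the small scale. The recovery of a potential from a whole effective Hamiltonian was studied by Luo, Tran and Yu \cite{lty}. Its recovery from the whole Floquet spectrum was studied by Eskin, Ralston and Trubowitz \cite{ert}, and uniqueness or rigidity is known for various classes of potentials \cite{ert,veliev,waters}. The function $H$ is one branch of the Bloch variety, whose irreducibility is proved in \cite{kt} for $n=2$ and in the recent preprint \cite{liu} for all $n$. In these spectral problems one is given a function of $n$ variables, whereas the shape is a function of $n-1$ variables. We know of no earlier result recovering $H$ or $\mu$ from it.

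\subsection{Main results}

Put $\Gamma=2\pi\Z^n$ and write $\mu=\sum_{k\in\Gamma}\hat\mu(k)e^{ik\cdot x}=m+V$, where $m$ is the mean. For $0<\alpha\le1$, let $\mathcal G_\alpha$ be the Banach space of real periodic functions with $\sum e^{|k|^\alpha}|\hat\mu(k)|<\infty$. A medium is \emph{Gevrey} if it belongs to some $\mathcal G_\alpha$. Real-analytic media are Gevrey. For a primitive $g\in\Gamma$, with $\hat g=g/|g|$, the directional potential
\[
V_g=\sum_{j\ne0}\hat\mu(jg)e^{ijg\cdot x}
\]
is a function of $r=\hat g\cdot x$ with period $2\pi/|g|$.

\begin{defn}
The medium $\mu$ has open gaps if, for each primitive $g$, all periodic and antiperiodic eigenvalues of $d^2/dr^2+V_g$ are simple.
\end{defn}

This condition is generic. By Ince's theorem on the Mathieu equation \cite{mw}, it holds for example when every $V_g$ is a nonzero multiple of $\cos(g\cdot x)$. Objects attached to a second medium $\tilde\mu$ carry a tilde.

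\begin{theorem}\label{main}
Let $n\ge3$, let $\mu$ and $\tilde\mu$ be Gevrey media, and suppose that $\mu$ has open gaps. If $w^*=\tilde w^*$ on a nonempty open set of directions, then $H=\tilde H$ on $\R^n$.
\end{theorem}

\begin{theorem}\label{generic}
Let $n\ge3$ and $0<\alpha\le1$. The positive functions in $\mathcal G_\alpha$ contain a dense $G_\delta$ set of media $\mu$ with the following property. If $\tilde\mu$ is any Gevrey medium with $w^*=\tilde w^*$ on a nonempty open set of directions, then $\tilde\mu(x)\equiv\mu(x_0+x)$ or $\tilde\mu(x)\equiv\mu(x_0-x)$ for some $x_0$.
\end{theorem}

\subsubsection*{Remarks}
First, neither medium has to be close to a constant or to the other, and $\tilde\mu$ need not be generic. Second, Theorem \ref{main} gives $\lambda^*=\tilde\lambda^*$, so the first term of \eqref{bramson} determines the second. Thus, under its assumptions, two invasions that stay within $o(t)$ of each other in one open cone stay within $O(1)$ along every ray.

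Third, translations and the reflection $x\mapsto-x$ preserve $H$, so they cannot be removed from Theorem \ref{generic}. Some media must also be excluded there, since isospectral Hill potentials $\mu(x_1)$ share the same $H$. Finally, both theorems fail for $n=1$, where the shape is a single number. We do not settle the case $n=2$, nor whether open gaps are necessary in Theorem \ref{main}.

\subsection{Strategy of the proof}

The boundary of $\cW$ corresponds to the solutions of $p\cdot\nabla H=H$. In Section \ref{sec.complex} we continue this set to an irreducible complex analytic set $\Sigma$. The spectrum of $\cL(p)$ is invariant under $p\mapsto p+ik$ for $k\in\Gamma$, but the equation $I(v)=0$ is not: it becomes
\begin{equation}\label{shifted}
I(v)+ik\cdot v=0.
\end{equation}
We show that analytic continuation leads from $\partial\cW$ to infinitely many of the hypersurfaces \eqref{shifted}, and that the second medium follows with the same $k$. These hypersurfaces accumulate, which forces $I=\tilde I$.

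The continuation takes place at large $\re p$. If $V=0$, the eigenvalues are $m+(p-ik)^2$, and the critical set consists of the quadrics
\[
Q_k=\{p\in\C^n: p^2+|k|^2=0\}
\]
together with the crossings of pairs of eigenvalues. Section \ref{sec.results} states that this picture survives outside a very thin set, and that $\Sigma$ reaches infinitely many $Q_k$. Section \ref{sec.main} deduces both theorems. The technical proofs are given in Sections \ref{sec.res} and \ref{sec.cont}.

Large complex quasi-momenta go back to Thomas \cite{thomas} and are central in \cite{su,kt}. Our normal form is a version of the gauge transform, see \cite{ps}. The use of directional potentials as spectral data comes from \cite{ert}. Standard facts on analytic sets can be found in \cite{chirka}.

\section{The complexified Freidlin-G\"artner formula}\label{sec.complex}

\subsection{Linearization}
Write $p=a+ib\in\C^n$ and $z=(p,E)\in\C^{n+1}$. Dot products are bilinear, and $p^2=p\cdot p$. The operator $\cL(p)$ has discrete spectrum on the torus. In the basis $e^{ik\cdot x}$ it equals $\operatorname{diag}\big(m+(p-ik)^2\big)+V$. We call the $k\in\Gamma$ \emph{sites}. Testing against an eigenfunction shows that each eigenvalue $E$ satisfies
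\begin{equation}\label{range}
\re E\le|a|^2+\max\mu,\qquad |\im E|\le2|a|\sigma,\qquad\text{where }\ \sigma(z)=\big(|a|^2+\max\mu-\re E\big)_+^{1/2}.
\end{equation}
Locally the eigenvalues are the zeros of a holomorphic function $F(p,E)$, the characteristic polynomial of $\cL(p)$ on the range of a Riesz projection. It is well defined up to a nonvanishing factor. Hence
\[
\cP=\{F=DF=0\},\qquad D=p\cdot\nabla_p+E\,\partial_E,
\]
is a closed analytic subset of $\C^{n+1}$.

On $\R^n$ the eigenvalue $H$ is simple, real analytic and superlinear. Its Hessian is twice an effective diffusion matrix, so it is positive definite (see e.g.\ \cite{shabani}). If $v\in\partial\cW$, then $p=\nabla I(v)$ satisfies $p\cdot\nabla H(p)=H(p)$, and $p\neq0$ because $H(0)>0$. So $(p,H(p))\in\cP$, and $\cP$ is smooth of dimension $n-1$ there. Let $\Sigma$ be the irreducible component of $\cP$ that contains this connected set of real points.

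\subsection{Two media with the same speeds}

\begin{lemma}\label{pairs}
Suppose that $w^*=\tilde w^*$ on an open set. Then there is an irreducible analytic set $\cY\subset\Sigma\times\C$ of dimension $n-1$, on which the last coordinate $s$ is not identically zero, such that
\begin{equation}\label{tangent}
sz\in\tilde\cP\quad\text{and}\quad dF(z)\wedge d\tilde F(sz)=0\qquad\text{for all }(z,s)\in\cY.
\end{equation}
The fiber $\cY_z$ is nonempty for almost every $z\in\Sigma$.
\end{lemma}

\begin{proof}
At a point $v$ of the common piece of $\partial\cW$ and $\partial\tilde\cW$, the normals $p$ and $\tilde p$ are parallel, and $E=p\cdot v$, $\tilde E=\tilde p\cdot v$. So $\tilde z=sz$ with $s>0$, and both differentials are multiples of $dE-v\cdot dp$. These identities extend to nearby complex $z\in\Sigma$. Since $p\cdot\tilde H''p>0$, the resulting graph is an open subset of $\{(z,s):z\in\Sigma,\ sz\in\tilde\cP\}$. Let $\cY$ be the irreducible component containing it. Then \eqref{tangent} holds by analytic continuation.

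By Hartogs' theorem, $-\log\dist(s,\cY_z)$ is plurisubharmonic on the complement of the hypersurface $\cY$ in $\Sigma_{\rm reg}\times\C$. This complement is connected and the function is not identically $-\infty$. So it is finite almost everywhere.
\end{proof}

\section{Asymptotics of the linearized operator: the main results}\label{sec.results}

Fix
\[
M_0=1+\|V\|_\infty+\|\tilde V\|_\infty,\qquad M=100M_0,\qquad d=\lceil M\rceil,\qquad \delta=\frac1{1000n},
\]
and a constant $A$ that is large in terms of $n$ and $d$. The parameter $N$ will be large, and the constants $c,C$ do not depend on it. Put
\[
L=\log N,\qquad \eps=e^{-L^{10}},\qquad \varrho=e^{-L^2}.
\]
A quantity is \emph{moderate} if it is $O(N^C)$, and \emph{negligible} if it is $O(\exp(-N^c))$.

\subsection{Decomposition into blocks}

A \emph{chart} is a pair $(N,g)$, with $g\in\Gamma$ primitive and $|g|\le N$. Its region $\Omega$ is the set of $z$ such that, with $R=|a|$,
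\begin{equation}\label{chart}
\begin{gathered}
|a\cdot h|>R^{1-\delta}\quad\text{for all }h\in\Gamma\setminus\Z g\text{ with }|h|\le N,\\
N^A<R<N^{A^4},\qquad |p|<R^{2-20\delta},\qquad \sigma<R^{1+5\delta},\qquad |E|<R^3.
\end{gathered}
\end{equation}
We set $\rho=R^{1-2\delta}$ and split vectors as $p=p_\pl\hat g+p_\perp$. A \emph{block} is the set of sites with a given value $\ell=k_\perp$. Put $y_k=p_\pl-ik_\pl$.

\begin{prop}\label{normal}
For $p$ within $R^{1-1.1\delta}$ of the projection of $\Omega$, the operator $\cL(p)$ is conjugate, by a holomorphic operator $1+O(R^{-1+\delta})$, to $\bigoplus_\ell\cL_\ell(p)$ plus an operator of negligible norm. Here
\[
\cL_\ell(p)=m+(p_\perp-i\ell)^2+\operatorname{diag}(y_k^2)+V_g+K_\ell(p)
\]
acts on the block $\ell$, and $K_\ell$ is holomorphic with $\|K_\ell\|\le CR^{-1+\delta}$.
\end{prop}

We record some consequences. The spectrum of $\cL_\ell$ lies within $M_0$ of its diagonal entries $m+(p-ik)^2$. Let $d_\ell(z)$ be the distance from $E$ to this spectrum. Only moderately many blocks have $d_\ell\le1$ somewhere in $\Omega$.

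\emph{Clusters.} Fix a strip $|b_\pl-\beta|<1/100$, with $\beta\in\Z/200$. The numbers $|\beta-k_\pl|$ of a block form two progressions with step at least $2\pi$. Order them, and cut the list at each gap of length at least $1$ beyond $10M_0$. This divides the block into clusters of at most $d$ sites. Throughout the strip, $|y_k^2-y_{k'}^2|>5M_0$ for sites in different clusters. So the eigenvalues belonging to a cluster are the roots of a monic polynomial $\phi(p,\cdot)$ of degree at most $d$, holomorphic in $p$. When we speak of a cluster at $z$, we use a strip whose middle half contains $b_\pl$. Riesz projections and Cramer's rule give
\begin{equation}\label{resolvent}
\|(\cL_\ell-E)^{-1}\|\le N^C\big(1+d_\ell^{-d}\big)\quad\text{in }\Omega.
\end{equation}

\emph{Simple sheets.} Distinct sites of a block satisfy $|y_k^2-y_{k'}^2|\ge\mathfrak g_k:=\min(|a_\pl|,1)\,|y_k|$. The matrix $V_g$ has zero diagonal. So when $\mathfrak g_k\ge M$, and in particular when $|a_\pl|\ge M$, the site $k$ carries a simple holomorphic eigenvalue
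\begin{equation}\label{sheet}
\cE_k(p)=m+(p-ik)^2+G_k(p),\qquad |G_k|\le C/\mathfrak g_k+CR^{-1+\delta}.
\end{equation}
It satisfies
\begin{equation}\label{polar}
p\cdot\nabla\cE_k-\cE_k=p^2+|k|^2-m+p\cdot\nabla G_k-G_k.
\end{equation}

\emph{The local equation.} By \eqref{resolvent}, some $d_\ell$ is negligible at each zero of $F$ in $\Omega$. Suppose now that $d_\ell(z)\le\eps$ and that $d_{\ell'}(z)\ge\eps$ for all other blocks. Let $\phi$ be the polynomial of the cluster of $\ell$ with a root near $E$. On the complement of this cluster, the inverse is bounded by $N^C\eps^{-d}$ throughout $B(z,\eps^{d+1})$. Taking the Schur complement gives
\begin{equation}\label{local}
F=(\text{nonvanishing factor})\cdot(\phi+\text{negligible})\quad\text{on }B(z,\eps^{d+1}).
\end{equation}
By Cauchy's estimates, derivatives of the error are negligible too.

\subsection{Resonances}

\begin{defn}
A set is thin if, for each $r\in[\varrho,1]$, it can be covered by $N^Cr^{-2(n-2)}$ balls of radius $r$. A point is remote from a thin set if its distance to that set is at least $\exp(-L^{3/2})$.
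\end{defn}

Let $\cT$ be the set of $z\in\Omega$ at which one of the following happens:
\begin{itemize}
\item[(T1)] three blocks have $d_\ell\le\eps$;
\item[(T2)] two blocks have $d_\ell\le\eps$, and $|D\phi|\le\eps$ for the corresponding cluster of one of them.
\end{itemize}

\begin{prop}\label{thin}
The set $\cT$ is thin.
\end{prop}

Unless stated otherwise, remote means remote from $\cT$. The \emph{label} of a point of $(\cP\cap\Omega)\setminus\cT$ is the set of blocks with $d_\ell<\eps$. It has one or two elements, and \emph{it is locally constant}. Indeed, suppose that some block had $d_\ell=\eps$. Then \eqref{local} would apply to the only other block with $d_\ell\le\eps$. So $D\phi$ would be negligible, and (T2) would hold.

Where $|a_\pl|\ge M$, each block of the label has exactly one site with $|E-\cE_k|<\eps$, and these sites are locally constant too. If there is just one such site $k$, we say that the point has \emph{type $k$}. At a point of type $k$, the quantity \eqref{polar} is negligible.

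For the second medium we need a variant of Proposition \ref{thin}.

\begin{prop}\label{cone}
Let $z^0\in\Omega$ with $|p^0|\le CR$, and let $|k|\le R^{1+4\delta}$. Let $\psi$ be holomorphic on $B(p^0,10\rho)$, with
\begin{equation}\label{quartic}
\mathcal Q(p,\psi(p))=O(R^3),\qquad\text{where }\ \mathcal Q(p,E)=(E+2ik\cdot p)^2+4|k|^2p^2.
\end{equation}
Among the points of $B(z^0,R^{-1})$ with $|E-\psi(p)|\le\eps$, each of the following sets is thin.
\begin{itemize}
\item[(a)] The points where two blocks have $d_\ell\le\eps$.
\item[(b)] The points where some $d_\ell\le\eps$ and $|\partial_e\phi+\partial_e\psi\,\partial_E\phi|\le\eps$ for the corresponding cluster. Here $e$ is a real unit vector for which $|\re\partial_e\psi-2a\cdot e|\ge R^{1/2}$ on $B(p^0,10\rho)$.
\end{itemize}
\end{prop}

\subsection{Continuation of the critical set}

A thin set cannot stop an analytic set of dimension $n-1$. In the next lemma $\cT$ may be any closed thin set. For a real unit vector $e$, put $\pi(p,E)=p-(p\cdot e)e$.

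\begin{lemma}\label{transport}
(a) An analytic subset of a unit ball in $\C^{n+1}$ that has pure dimension $n-1$ and contains the center contains a remote point.

(b) Let $U\subset\C^{n+1}$ be open and of moderate diameter, and let $Z$ be a closed analytic subset of $U\setminus\cT$ of pure dimension $n-1$. Let $z\in Z$ be remote, with $\dist(z,\partial U)\ge N^{-C}$, and suppose that $\pi U\subset B(\pi z,r)$, where $N^{-C}\le r\le N^C$. Let $\chi$ be holomorphic on $U$, with moderate Lipschitz constant, $\chi(z)=1$ and $|\chi|\le2$. Suppose that at each remote point $z'\in Z$ within $N^{-C}$ of $\partial U$, either $|\pi z'-\pi z|\ge0.9r$ or $\chi(z')$ is negligible.

Then for every $w\in B(\pi z,r/10)$ and every fixed $K$, the set $Z$ contains a remote point $z'$ with $|\pi z'-w|\le N^{-K}$. If $U$ lies in a second chart, $z'$ can be taken remote for that chart as well.
\end{lemma}

Usually $Z$ will be the part of $\Sigma\setminus\cT$ with a given label or given sites, and the equations will confine $p\cdot e$ and $E$ to discs that depend on $\pi z$. We then take for $U$ the union of the doubled discs over a small ball, and $\chi=1$. Repeating the lemma, we can make $\pi z$ follow any path. We call this \emph{transport with fiber direction $e$}.

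The following proposition is the only place where open gaps are used.

\begin{prop}\label{reach}
Let $\mu$ have open gaps. There are a primitive $g$, a unit vector $\eta$ with
\begin{equation}\label{dioph}
|\eta\cdot h|\ge c|h|^{-n}\quad\text{for all }h\in\Gamma\setminus\{0\},
\end{equation}
and an infinite set $\mathcal K\subset\Gamma$ on which $k\cdot\eta$ is bounded, with the following property. Let $k\in\mathcal K$, and let $p\in Q_k$ have real part $t\eta$ with $|k|\le t\le2|k|$. Then, in the chart $(|k|^{1/(2A)},g)$, the set $\Sigma$ has a remote point of type $k$ whose first component is within $C$ of $p$.
\end{prop}

\section{Proof of the main theorems assuming the asymptotics}\label{sec.main}

\subsection{Matching the two media}

Let $k\in\mathcal K$ be large, put $R=|k|$ and $\rho=R^{1-2\delta}$, and use the chart of Proposition \ref{reach}. Let $k'$ be the projection of $k$ on $\eta^\perp$, and consider the points
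\[
p^*=t\eta+i(k'+t\theta),\qquad R\le t\le2R,\quad |\theta|=1,\quad\theta\perp\eta,k.
\]
They lie within $O(1/R)$ of $Q_k$, and $(p^*-ik)^2=O(R)$. The directions of their imaginary parts fill a fixed proportion of the unit sphere of $\eta^\perp$. For independent $h,h'\in\Gamma$ put
\[
J_{hh'}(p)=\im\big((p\cdot h)\,\overline{p\cdot h'}\big)=b\cdot\big((a\cdot h')h-(a\cdot h)h'\big).
\]
If $a=t\eta$ and $|h|,|h'|\le N$, the last vector lies in $\eta^\perp$ and has length at least $cRN^{-n-1}$. So we can fix $p^*$ with
\begin{equation}\label{total}
|J_{hh'}(p^*)|\ge R^2N^{-4n}\quad\text{for all such }h,h'.
\end{equation}

Within $R^{1-1.5\delta}$ of $p^*$ we have $G_k=O(R^{-1+\delta})$, and its derivatives are $O(R^{-2+3\delta})$. So $\cM=\{E=\cE_k=p\cdot\nabla\cE_k\}$ is a manifold there, and on it
\begin{equation}\label{model}
p^2=-|k|^2+O(1),\qquad E+2ik\cdot p=-2|k|^2+O(1).
\end{equation}
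As coordinates on $\cM$ we use $\omega=(E,w)$, where $w$ is the projection of $p-p^*$ on $\{\eta,k\}^\perp$. We let $\omega$ range over $\cO=\{|E|<2R\rho,\ |w|<\rho\}$.

Let $\cT'\subset\cO$ be the thin set of $\omega$ whose point of $\cM$ lies within $\varrho$ of $\cT$. For $\omega\notin\cT'$ all other blocks have $d_\ell>\eps$, by (T2). So \eqref{local} gives a unique point $z(\omega)\in\cP$ with coordinates $\omega$ that is negligibly close to $\cM$. It has type $k$ and depends holomorphically on $\omega$, on a ball of radius $r_0=\eps^{d+2}$.

By Proposition \ref{reach}, some $z(\omega_0)$ is a remote point of $\Sigma$. All but a proportion $o(1)$ of the complex lines through $\omega_0$ meet $\cT'$ inside disjoint discs that have total radius at most $\varrho^{1/2}$ and miss $\omega_0$. The complement of these discs is connected. Hence $z(\omega)\in\Sigma$ for all $\omega$ outside a set of relative measure $o(1)$.

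\begin{lemma}\label{exclude}
We can enlarge $\cT'$ to another thin set so that the following holds for $(z(\omega),s)\in\cY$ with $\omega\notin\cT'$. If $R^{-3\delta}\le|s|\le R^{20n}$, then $sz(\omega)$ is a point of $\tilde\cP$ of type $k$. Values $|s|>R^{20n}$ occur only for $\omega$ in a set of relative measure $o(1)$.
\end{lemma}

\begin{proof}
Write $z(\omega)=(p,E)$ and $\tilde z=sz(\omega)$. The vectors $a$ and $b$ are almost orthogonal and have length comparable to $R$. So $\tilde R=|\re(sp)|$ is comparable to $|s|R$.

Suppose first that $R^{-3\delta}\le|s|\le R^{20n}$. If $|\re(sp\cdot h)|\le2\tilde R^{1-\delta}$ for two independent vectors $h,h'$ of length at most $N$, then
\begin{equation}\label{baddir}
|J_{hh'}(p)|\le CNR^2\tilde R^{-\delta},
\end{equation}
which contradicts \eqref{total}. The other conditions in \eqref{chart} are immediate. So $\tilde z$ lies in a chart $(N,\tilde g)$ of the second medium.

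Near the line $\C p^*$, the cone over $\cM$ is the graph of a homogeneous holomorphic function $\psi$. It satisfies \eqref{quartic} at the scale $\tilde R$, by \eqref{model}. Since $\cE_k=p\cdot\nabla\cE_k$ on $\cM$, we have $\nabla\psi(sp)=\nabla\cE_k(p)$ there. The difference $\tilde E-\psi(\tilde p)$ is negligible. Also, $\omega$ is recovered from $\tilde z$, up to a negligible error, by a map with moderate Lipschitz constant.

Cover the range of $\tilde z$ by moderately many balls and apply Proposition \ref{cone}(a). After we discard a thin set of $\omega$, only one block has $\tilde d_\ell\le\eps$. Then \eqref{tangent} and \eqref{local} show that $\nabla_p\tilde\phi+\nabla\psi\,\partial_E\tilde\phi$ is negligible at $\tilde z$. On the ball of radius $10\tilde R^{1-2\delta}$ around $sp$,
\[
\re\nabla\psi-2\tilde a=2\re\big((1-s)p\big)+O\big(\tilde R^{1-2\delta}+R\tilde R^{-2\delta}\big).
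\]
The first term has size comparable to $|1-s|R$, and it dominates if $|1-s|\ge R^{-3\delta/2}$. By Proposition \ref{cone}(b), this case occurs only on a thin set.

If $|1-s|<R^{-3\delta/2}$, we may take $\tilde g=g$, and $\tilde z$ has some type $l$. Now \eqref{tangent} gives $p-ik=sp-il+o(1)$. Real parts give $|1-s|R=o(1)$, and so $l=k$.

Finally let $S\le|s|\le2S$, with $S\ge R^{20n}$. We repeat the argument with the cutoff $\tilde N=S^{1/(2A)}$ for the second medium. Each $J_{hh'}$ is a real quadratic form of norm at least $c$. So the directions $[p]$ satisfying \eqref{baddir} for this cutoff have measure at most $C\tilde N^{2n+1}S^{-\delta/2}$ in projective space. The corresponding $\omega$ have relative measure at most $R^{4n\delta}$ times this, which is less than $S^{-\delta/5}$. We discard them.

If $S\le r_0^{-1/\delta}$, we keep the same $\psi$. In this range $\log\tilde N\le CL^{10}$, so errors that are negligible for $N$ remain far below $\tilde\eps$. If $S>r_0^{-1/\delta}$, we cover $\cO\setminus\cT'$ by $\tilde N^C$ balls of radius $r_0/2$, and on each we define $\psi$ by the cone over the exact points $z(\omega)$. In both cases the remaining $\omega$ that admit such an $s$ form a set that is thin for $\tilde N$. Summing over dyadic $S$ finishes the proof.
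\end{proof}

Small values of $s$ are excluded by a contour integral. For all but a proportion $o(1)$ of the values of $w$, the following three properties hold on the disc $\{|E|<2R\rho\}\times\{w\}$. The set $\cT'$ lies inside finitely many disjoint discs of total radius at most $\varrho^{1/2}$. Outside them, $z(\omega)\in\Sigma$. The value $s=0$ occurs over at most countably many points.

By Lemma \ref{exclude}, $\cY$ avoids $|s|=R^{-3\delta}$ outside the small discs. So $\cY\cap\{|s|<R^{-3\delta}\}$ is a branched cover there, with sheets $s_1,\dots,s_j$, and $\sum s_i^2$ is holomorphic in $E$. Suppose that $j\ge1$. Choose a circle $|E|=r\in(R\rho,2R\rho)$ that misses the small discs. Cauchy's theorem gives
\begin{equation}\label{cauchy}
\frac1{2\pi i}\oint\sum_i(s_iE)^2\,\frac{dE}E=O\big(jR^2\varrho^{1/2}\big).
\end{equation}
On this circle, the point $(\tilde p,\tilde E)=s_iz(\omega)$ satisfies
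\[
|\tilde p|\le C|\tilde E|/\rho,\qquad |\tilde a|^2\le CR^{-\delta}|\tilde E|.
\]
Since $\tilde\cL(0)$ is self-adjoint, an eigenvalue with $|\tilde E|\le1$ lies within $C|\tilde p|$ of the spectrum of $\tilde\cL(0)$. So $|\tilde E|\ge c$ whenever $s_i\ne0$. Then \eqref{range} gives $\im\tilde E=o(|\tilde E|)$, and hence $\re\tilde E^2\ge c^2/2$. This contradicts \eqref{cauchy}, so $j=0$.

Almost every fiber of $\cY$ is nonempty. We conclude:
\begin{equation}\label{partner}
\begin{minipage}{0.85\textwidth}
\emph{for all $\omega$ outside a set of relative measure $o(1)$, the point $z(\omega)$ lies in $\Sigma$ and has a partner, that is, a point of $\tilde\cP$ of type $k$ with the same velocity $v=-\nabla_pF/\partial_EF$.}
\end{minipage}
\end{equation}

\subsection{End of the proof of Theorem \ref{main}}

We now carry the partners back to a region that does not depend on $k$. Put $t_k=|k|^{1/2+10\delta}$. Consider the path on $Q_k$ that starts near $p^*$, rotates $b$ in $\eta^\perp$ until it points along $k'$, and then decreases $t$ to $t_k$, keeping $a=t\eta$ and the direction of $b$. It stays in the chart. Near it, \eqref{sheet} and \eqref{polar} give $p^2+|k|^2=O(1)$ at points of type $k$.

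Near this path, the relation $\nabla\cE_k(p)=\nabla\tilde\cE_k(\tilde p)$ defines a map $\tilde p\mapsto p$ that is $C^1$-close to the identity. Add to $\cT$ the closed $\varrho$-neighborhood of the points $(p,\cE_k(p))$ that come in this way from $\tilde\cT$. The result is a thin set $\cT^+$.

Let $Z$ be the interior, in $\Sigma\setminus\cT^+$, of the set of points of type $k$ that have a partner. Near a point and its partner, the two velocity maps parametrize smooth hypersurfaces. So having a partner is locally an analytic condition, and \eqref{partner} shows that $Z$ contains a point remote from $\cT^+$. The set $Z$ is also closed off $\cT^+$. Indeed, a limit of partners is not in $\tilde\cT$, so it has type $k$, and two smooth hypersurfaces that share open pieces arbitrarily close to a point agree near that point. Transport with fiber direction $\eta$ now gives a point of $Z$ within $o(1)$ of the end of the path. There $q=p-ik$ satisfies $|q-t_k\eta|\le t_k^{50\delta}$.

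Put $\kappa=1/(n+3)$. If $t$ is large and $|q-t\eta|<t^\kappa$, then
\[
|(q-ih)^2-q^2|\ge t^{2\kappa}\quad\text{for all }h\ne0.
\]
This follows from the real part when $|h|\ge4t^\kappa$, and from the imaginary part and \eqref{dioph} otherwise. So on the union of these balls, $\cL(q)$ has exactly one eigenvalue within $M$ of $m+q^2$. It extends $H$ holomorphically, and $H(q)=q^2+O(1)$. The same holds for $\tilde H$.

Let $\mathcal U$ be the union of the balls $B(t\eta,t^\kappa/2)$ over $t\ge t_0$, where $t_0$ is large and independent of $k$. On $\mathcal U$, the equation $\nabla\tilde H(\tilde q)=\nabla H(q)=v$ defines $\tilde q$ near $q$, and
\[
\Lambda(q)=\big(q\cdot v-H(q)\big)-\big(\tilde q\cdot v-\tilde H(\tilde q)\big)
\]
is a holomorphic extension of $(I-\tilde I)\circ\nabla H$. At the points of $Z$ just found, both brackets equal $-ik\cdot v$. Thus $\Lambda$ vanishes on an open piece of
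\[
S_k=\{q\in\mathcal U:(q+ik)\cdot\nabla H(q)=H(q)\}.
\]
Write $q=w+\zeta k/|k|$ with $w\cdot k=0$. Let $w$ range over a tube of fixed large radius around the projection of $\{t\eta:t_0\le t\le t_k\}$. The equation of $S_k$ reads
\[
2i\zeta+\frac{w^2+\zeta^2}{|k|}+O(t^{-\kappa})=0,
\]
and $t^2/|k|\le t^{40\delta}$. By Rouch\'e's theorem it has exactly one root with $|\zeta|<t^\kappa/4$. This gives a connected graph in $S_k$ that contains our open piece and meets $B(t_0\eta,t_0^\kappa/3)$. The function $\Lambda$ vanishes on this graph.

Suppose that $\Lambda\not\equiv0$. Only finitely many irreducible components of its zero set meet the last ball, so the graphs for two different $k,l\in\mathcal K$ lie in the same component. Subtracting their equations gives $(k-l)\cdot v=0$ on an open subset of $\Sigma$. Then $(k-l)\cdot\nabla_pF=0$ on all of $\Sigma$, and $\partial\cW$ lies in a hyperplane, which is absurd. So $I=\tilde I$ on an open subset of $\R^n$, and $H=\tilde H$ by analyticity. \qed

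\subsection{Proof of Theorem \ref{generic}}

\textbf{Invariants.} Suppose that $H=\tilde H$. Let $P$ be a subspace of dimension at most $2$ spanned by lattice vectors, and let $V_P$ be the part of $V$ with frequencies in $P$. Choose a unit vector $\xi$ with $\Gamma\cap\xi^\perp=\Gamma\cap P$. For $p\in P$,
\[
\cL(p+t\xi)=\cL(p)-2t\xi\cdot\nabla+t^2.
\]
As $t\to\infty$, the $L^2$-normalized principal eigenfunctions stay bounded in $H^1$, and their limits are nonnegative and invariant along $\xi$. Testing against invariant functions shows that $H(p+t\xi)-t^2$ tends to the principal eigenvalue for $m+V_P$. Taking $P=0$ gives $m=\tilde m$. So $V_P$ and $\tilde V_P$ have the same principal eigenvalue function on $P$.

For a real smooth potential in dimension $1$ or $2$, periodic with respect to any lattice, the complex Bloch variety is irreducible modulo the dual lattice. In dimension $2$ this is the theorem of Kn\"orrer and Trubowitz \cite{kt}; see \cite{kuch} for both cases. Hence $V_P$ and $\tilde V_P$ have the same Bloch variety. Its generic point is a simple eigenvalue, so they have the same periodic spectrum with multiplicities. By the heat trace expansion,
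\[
\int V_P^2\qquad\text{and}\qquad\int\big(2V_P^3-|\nabla V_P|^2\big)
\]
are the same for both media. For a plane $P$, subtract the values for all the rational lines $\lambda\subset P$. We find that
\[
C_P=\int V_P^3-\sum_{\lambda\subset P}\int V_\lambda^3
\]
is also the same for both media.

\medskip\noindent\textbf{The generic set.} We impose three conditions. Each defines a countable intersection of open dense sets.

First, $\mu$ has open gaps. As in \cite{simon}, a double eigenvalue with real orthonormal eigenfunctions $u_1,u_2$ is split by a small multiple of any trigonometric polynomial not orthogonal to $u_1^2-u_2^2$.

Second, $\hat\mu(h)=|\hat\mu(h)|e^{i\vartheta(h)}\ne0$ for all $h\neq0$, and $\pi$ and the phases $\vartheta(h)=-\vartheta(-h)$, one from each pair $\pm h$, are rationally independent.

Third, for all independent $h_1,h_2\in\Gamma$ and all $j\ge1$, the medium $\mu$ is at distance less than $\tau/j$ from a function
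\[
\mu^0+2\tau\sum_{i=0}^2\cos(l_i\cdot x+\theta_i),\qquad 0<\tau<1/j,
\]
of the following form. The function $\mu^0$ is a trigonometric polynomial, with $\arg\hat\mu^0(h_1)=\theta_1-\theta_0$ and $\arg\hat\mu^0(h_2)=\theta_2-\theta_1$. The vectors $l_0$, $l_1=l_0+h_1$ and $l_2=l_1+h_2$ are primitive, independent and longer than $j$. Every frequency of $\mu^0$ in the plane of $l_i$ and $l_{i'}$ is parallel to $l_i-l_{i'}$. To see density, note that for a given $\mu^0$, primitivity excludes a proportion at most $3(1-1/\zeta(3))<1$ of the vectors $l_0$, and the other requirements exclude a set of density zero.

\medskip\noindent\textbf{Uniqueness.} Let $\mu$ satisfy these conditions. Theorem \ref{main} gives $H=\tilde H$. Fix $h_1,h_2$ and let $j\to\infty$. Let $P$ be the plane of $l_i$ and $l_{i'}$, and put $h=l_{i'}-l_i$. On the line $\lambda=\R l_i$, the invariants give
\[
\int\tilde V_\lambda^2=(2+o(1))\tau^2,\qquad\int|\nabla\tilde V_\lambda|^2=(2+o(1))\tau^2|l_i|^2.
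\]
So $\tilde V_\lambda=2\tau\cos(l_i\cdot x+\tilde\theta_i)+o(\tau)$ in $L^2$, for some $\tilde\theta_i$. The lines of $P$ other than $\R h$, $\R l_i$ and $\R l_{i'}$ together carry $L^2$ norm $o(\tau)$. Since $\tilde V$ is smooth, its Fourier coefficients in $P\setminus\R h$ tend to $0$ in $\ell^1$. Therefore
\[
\tilde C_P=12\tau^2\re\big(\hat{\tilde\mu}(h)e^{-i(\tilde\theta_{i'}-\tilde\theta_i)}\big)+o(\tau^2),
\]
and the same formula holds without tildes.

The pair $(l_0,l_1)$ gives $|\hat\mu(h_1)|\le|\hat{\tilde\mu}(h_1)|$. This holds for every $h_1\neq0$, and summing over lines gives $\int V^2=\int\tilde V^2$. So all the moduli agree. The pairs $(l_0,l_1)$ and $(l_1,l_2)$ then force $\tilde\theta_1-\tilde\theta_0\to\tilde\vartheta(h_1)$ and $\tilde\theta_2-\tilde\theta_1\to\tilde\vartheta(h_2)$. With $\beta(h_1,h_2)=\vartheta(h_1)+\vartheta(h_2)-\vartheta(h_1+h_2)$, the pair $(l_0,l_2)$ gives
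\[
\tilde\beta(h_1,h_2)=\varsigma(h_1,h_2)\,\beta(h_1,h_2)\pmod{2\pi},\qquad\varsigma=\pm1.
\]
For independent $h_1,h_2,h_3$, both $\beta$ and $\tilde\beta$ satisfy
\[
\beta(h_1,h_2)+\beta(h_1+h_2,h_3)=\beta(h_1,h_2+h_3)+\beta(h_2,h_3).
\]
Comparing the coefficients of $\vartheta(h_2)$ gives $\varsigma(h_1,h_2)=\varsigma(h_2,h_3)$. Any two pairs are linked by such moves, so $\varsigma$ is constant. After reflecting $\tilde\mu$ if necessary, $\tilde\vartheta-\vartheta$ is additive modulo $2\pi$ on independent pairs. Inserting a third vector shows that it is additive on all pairs. So it equals $h\cdot x_0$ for some $x_0$. \qed

\section{Blocks and resonances - proofs}\label{sec.res}

\subsection{Proof of Proposition \ref{normal}}

We use the Banach algebra of matrices with norm $\sum_he^{|h|^\alpha}\sup_k|S_{k+h,k}|$. Call the entry $(k+h,k)$ \emph{short} if $h\notin\Z g$ and $|h|\le N$. Write $\cL=\cL^0+V$. The commutator with $\cL^0$ multiplies the entry $(k+h,k)$ by a number with imaginary part $-2a\cdot h$. So if $X$ has only short entries, the equation $[\cL^0,S]=X$ has a solution of the same kind, with $\|S\|\le CR^{-1+\delta}\|X\|$. For bounded $X$,
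\[
(1+S)^{-1}\cL(1+S)=\cL^0+Y(X),\qquad Y(X)=(1+S)^{-1}(X+V+VS)=X+V+O(R^{-1+\delta}).
\]
The map $X\mapsto X-Y(X)^{\rm short}$ is a contraction of the ball of radius $\|V\|+1$. Its fixed point is holomorphic in $p$, and there $Y$ has no short entries. The entries with $h\in\Z g$ give $V_g+K_\ell$. The others have $|h|>N$, and contribute $O(\exp(-N^\alpha))$ to the operator norm. \qed

\subsection{A criterion for thinness}

\begin{lemma}\label{criterion}
Let $W'\Subset W\subset\C^{n-1}$ be fixed bounded convex domains. Identify $\{|\zeta|<2\}\times W$ with a set of vectors $p$ by an affine map that is moderate and has a moderate inverse. Let $\phi_1,\dots,\phi_J$, with $J\le3$, be monic polynomials in $E$, and let $\Phi,\Psi$ be polynomials in $(E_1,\dots,E_J)$. Assume that all of them have degree at most $d$ and moderate holomorphic coefficients. Suppose that there is $w_0\in W'$ such that, for all choices of roots $E_i$ of $\phi_i$,
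\begin{itemize}
\item[(i)] $|\Phi|\ge N^{-C}$ when $|\zeta|=1$;
\item[(ii)] $|\Phi|+|\Psi|\ge N^{-C}$ when $w=w_0$ and $|\zeta|\le1$.
\end{itemize}
Then the points with $|\zeta|\le1$ and $w\in W'$ at which $|E-E_1|+|\Phi|+|\Psi|\le e^{-L^9}$ for some choice of roots form a thin set.
\end{lemma}

\begin{proof}
Let $\Phi^*(\zeta,w)$ be the product of $\Phi$ over all choices of roots. It is holomorphic. By (i) and Jensen's formula, it has a constant number $j\le CL$ of zeros $\zeta_i(w)$ in the unit disc. Put $P=\prod(\zeta-\zeta_i(w))$. The maximum principle gives $|P|\le N^C|\Phi^*|$ for $|\zeta|\le1$. Define the holomorphic function
\[
\Theta(w)=\prod_{i=1}^j\ \prod_{\text{roots}}(\Phi+\theta\Psi)(\zeta_i(w),w).
\]
By (ii), we can choose $|\theta|=1$ so that each factor has modulus at least $N^{-C}$ at $w_0$. Thus $|\Theta|\le e^{CL^2}$ and $|\Theta(w_0)|\ge e^{-CL^2}$.

At a point of our set, $\zeta$ lies within $e^{-cL^8}$ of some $\zeta_i(w)$. Roots depend H\"older continuously on the coefficients, so $|\Theta(w)|\le e^{-cL^8}$. On the line through $w_0$ and $w$, the function $\Theta$ has at most $CL^2$ zeros in a fixed neighborhood of $W'$. Dividing them out and using Harnack's inequality, we find one of them within $e^{-cL^6}$ of $w$. So our point lies within $e^{-cL^5}$ of
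\[
X=\{\Theta=P=\phi_1=0\},
\]
which has pure dimension $n-2$.

The divisor of $\Theta$ has volume $O(L^2)$ on compact sets, and $X$ covers it with at most $jd$ sheets. Put $u=|\zeta|^2+|E|^2$ and $\omega_0=dd^c|w|^2$. For a cutoff $\chi(w)$,
\[
\int_X\chi\,(dd^cu)^i\wedge\omega_0^{n-2-i}=\int_Xu\,dd^c\chi\wedge(dd^cu)^{i-1}\wedge\omega_0^{n-2-i}.
\]
By induction on $i$, the volume of $X$ over compact subsets of $W$ is moderate. By Lelong's inequality, a ball of radius $r$ centered on $X$ carries volume at least $cr^{2(n-2)}$. This gives the covering bound.
\end{proof}

\subsection{Proof of Proposition \ref{thin}}

It suffices to fix the two or three clusters involved, and to work within $R^{-1}$ of a point $z^0$ at which each of them has a root within $\eps$ of $E^0$. Let $\ell_1,\ell_2$ be the two blocks that are farthest apart. Put
\[
\lambda=|\ell_1-\ell_2|\ge c/N,\qquad e_2=(\ell_1-\ell_2)/\lambda,\qquad Y=1+\max|y_k|\le CR^{1+5\delta},
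\]
where the maximum is over the sites of the clusters. If $Y\le\rho\lambda/N$, put $\tau=1$. Otherwise put $\tau=R^{-8\delta}$. In the second case $Y\ge R^{1-3\delta}$ and $\lambda\le R^{8\delta}$. The numbers $y_k^2$ of all the clusters then differ by $O(R^{1+14\delta})$, so all $|y_k|\ge R^{0.9}$. In both cases $1+\tau Y=o(\rho\lambda)$.

We use the coordinates
\[
p=p^0+w_1\hat g+\rho\zeta e_2+w'',\qquad |\re w_1|<8M\tau,\quad|\im w_1|<\tau/200,\quad|w''|<\rho,
\]
where $''$ denotes the component orthogonal to $g$ and $e_2$. After rescaling, this defines $W$, and we take $W'=\frac78W$. Put $\Phi=E_1-E_2$. For each choice of roots,
\[
\Phi=-2i\rho\lambda(\zeta-\zeta_*)+O(1+\tau Y),
\]
where $\zeta_*$ is one of at most $d^2$ constants. So (i) holds on some circle of radius between $1/2$ and $1$, which we rescale to the unit circle.

We look for $w_0$ among the points with $w_1$ real and $|a_\pl|\ge2M\tau$. There all the roots are simple sheets, and
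\begin{equation}\label{errors}
|G_k|\le\frac C{\tau|y_k|}+CR^{-1+\delta},\qquad|\nabla G_k|\le C/\tau.
\end{equation}
For fixed $w_1$ and fixed sites, the inequality $|\Phi|\le1$ determines $p\cdot e_2$ up to $O(N)$, independently of $w''$.

\medskip\noindent\textbf{Case (T2).} Take $\Psi=D\phi_1(p,E_1)$, and fix $w_1$ as above. At the root $\cE_k$, the modulus of $\Psi$ is at least that of \eqref{polar}. Where $|\Phi|\le1$, the latter equals $(p'')^2+\text{const}+O(R^{2-12\delta})$, with at most $d^2$ possible constants. Since $n\ge3$, we can choose $w''$ so that all these quantities have modulus at least $c\rho^2$. This gives (ii).

\medskip\noindent\textbf{Case (T1).} Take $\Psi=E_1-E_3$, and fix sites $k_1,k_2,k_3$ in the three clusters. Call a real $w$ with $|a_\pl|\ge2M\tau$ \emph{bad} if the three sheets agree up to $1/R$ for some $|\zeta|\le1$. It suffices to show that the bad points have relative measure $o(1)$.

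At a bad point $a\cdot(k_i-k_j)=O(1)$, so $|k_i-k_j|>N$ by \eqref{chart}. Let $c_i$ be real numbers with sum zero, not all zero. Renumber and normalize them so that $c_1=1$ and $c_2,c_3\le0$. Put
\[
u=\sum c_ik_i,\qquad S=\sum|c_i|\,|k_i-k_1|^2\ge N^2.
\]
The real and imaginary parts of $\sum c_i\cE_{k_i}$ give
\begin{equation}\label{triple}
2u\cdot(k_1-b)=S+O(1),\qquad|a\cdot u|\le\mathfrak e:=C\sum\frac{|c_i|}{\tau|y_{k_i}|}+CR^{-1+\delta}.
\end{equation}
By the first identity, $u\ne0$ for every choice of the $c_i$. So the three sites are not collinear.

Now choose the $c_i$ so that $u\perp e_2$. Then $a\cdot u$ depends only on $w$, and $\mathfrak e$ has the same order of magnitude at all bad points. So it is enough to prove that
\begin{equation}\label{goal}
\mathfrak e=o\big(\tau|u_\pl|+\rho|u''|\big).
\end{equation}
We always have $\mathfrak e\le C$, and $\mathfrak e\le R^{-0.8}$ if $\tau<1$. So \eqref{goal} holds unless $|u''|\le R^{-0.9}$ and $|u|\le\sqrt N$, which we now assume.

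The numbers $|c_i||k_i-k_1|$ for $i=2,3$ have sum at least $N$ and differ by at most $|u|$. So both are at least $N/3$. Hence $S\ge\mathfrak d$, where $\mathfrak d$ is the diameter of the triangle $k_1k_2k_3$. The area of a lattice triangle gives $|u|\ge c/\mathfrak d$, and \eqref{triple} gives $|u|\ge cSR^{-1-5\delta}$. Multiplying these, we get $|u_\pl|\ge R^{-0.6}$. This proves \eqref{goal} when $\tau<1$.

Let $\tau=1$. If $u''\ne0$, then $\ell_1,\ell_2,\ell_3$ form a triangle of area at least $c/N$. So $|u''|\ge c/(N\mathfrak d)$, and $S\ge\mathfrak d\ge R^{0.8}$. Thus $u''\cdot(k_1-b)=o(S)$ whether or not $u''$ vanishes, and \eqref{triple} gives $|u_\pl||y_{k_1}|\ge S/3$. Since $|y_{k_1}|/|y_{k_i}|\le1+|k_i-k_1|$,
\[
\sum\frac{|c_i|}{|y_{k_i}|}\le\frac{CS}{N|y_{k_1}|}\le\frac CN|u_\pl|.
\]
Together with $|u_\pl|\ge R^{-0.6}$, this proves \eqref{goal}. \qed

\subsection{Proof of Proposition \ref{cone}}

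Let $l$ be a site of one of the clusters. On a line $p^1+\xi e'$, with $e'$ a real unit vector, the function $\mathcal Q(p,m+(p-il)^2)$ is a monic polynomial of degree four in $\xi$. Moving $p$ by $O(N)$, or $E$ by $O(1)$, changes it by $O(R^{3.5})=o(\rho^4)$. On the other hand, \eqref{quartic} gives $\mathcal Q=O(R^3)$ wherever $|E-\psi|\le1$. Given boundedly many monic quartics, there is a circle $|\xi|=r\in[\rho/4,\rho/2]$ on which all of them have modulus at least $c\rho^4$.

For (a), use the coordinates and the function $\Phi$ of the last proof, with $\Psi=E_1-\psi$. Fix $w_1$ and take $w''=\xi e'$, with $\xi$ on such a circle. Then $|\Phi|\le1$ implies $|\Psi|\ge1$, which is (ii).

For (b), take $J=1$, $\Phi=E_1-\psi$ and $\Psi=(\partial_e\phi+\partial_e\psi\,\partial_E\phi)(p,E_1)$. Let $\zeta=\xi/r$ be the coordinate along some $e'\perp g$. Let $w_1$ range over the rectangle with $\tau=1$, and the remaining coordinates over a unit ball. The choice of $r$ gives (i). Where $|a_\pl|\ge2M$, each root is a simple sheet $\cE_l$, and $\re\partial_e\cE_l=2a\cdot e+O(1)$. So $|\Psi|\ge|\partial_e\psi-\partial_e\cE_l|\ge1$, which is (ii). \qed

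\section{Continuation of the critical set - proofs}\label{sec.cont}

\subsection{Proof of Lemma \ref{transport}}

Let $\Pi$ be a complex affine space of dimension $3$ through a point $z$. Choose another such space $\Pi'$ through $z$ at random, within an angle $N^{-K'}$ of $\Pi$, where $K'$ is large and fixed. A ball of radius $r'$ at distance at least $r''$ from $z$ meets $\Pi'$ with probability at most $N^C(r'/r'')^{2(n-2)}$. So we can choose $\Pi'$ with the following properties.
\begin{itemize}
\item[(1)] Outside $B(z,N^{-K'})$, the points of $\Pi'$ that are not remote (for one or two charts) lie in balls whose total radius is smaller than any power of $1/N$.
\item[(2)] If $z$ is remote, then $\Pi'\cap\cT$ lies in finitely many closed balls of total radius at most $\varrho^{1/2}$, at distance at least $\frac12\exp(-L^{3/2})$ from $z$.
\end{itemize}
An analytic set of pure dimension $n-1$ meets $\Pi'$ in a set without isolated points. In (a), the connected component of the center therefore reaches the boundary of the ball. By (1), it crosses a sphere on which all points of $\Pi'$ are remote.

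For (b), we may move $w$ slightly and assume that $|w-\pi z|\ge N^{-K}/2$. Let $\Pi$ be the preimage under $\pi$ of the line through $\pi z$ and $w$. Let $\zeta$ be the isometric coordinate on that line that vanishes at $w$, extended by orthogonal projection. Put $U'=U\cap\{|\zeta|>N^{-K-1}\}$. Remove the balls of (2) from $Z\cap\Pi'\cap U'$, and let $X$ be the connected component of $z$ in what remains.

If a holomorphic function $u$ is nonconstant on $X$, then $u(X)$ is open and connected. Its boundary lies in the image of the balls and of $\bar X\cap\partial U'$. A real line that misses the boundary of a bounded open set misses the set. Apply this first to the coordinate functions. Since $X$ has diameter at least $\frac12\exp(-L^{3/2})\gg\varrho^{1/2}$, its closure must meet $\partial U'$. Then apply it to $u=\chi/\zeta$. We find a point of $\bar X\cap\partial U'$ with $|u|\ge|u(z)|-N^C\varrho^{1/2}$.

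Since $X$ is connected, (1) gives a remote point $z'\in X$ within $N^{-K'}$ of this point. If $K'$ is large enough, then $|u(z')|\ge9/r$. Remote points of $X$ near $\partial U$ have $|u|\le3/r$. So $z'$ is close to $\{|\zeta|=N^{-K-1}\}$, as required. \qed

\subsection{Following a quadric}

Let $|k|\le C|a|$ and $2M\le|a_\pl|\le\frac45|a|$. We say that $\Sigma$ \emph{follows $Q_k$ at $a$} if it has a remote point of type $k$ within $O(1)$ of some $p\in Q_k$ with real part $a$. By \eqref{polar}, points of type $k$ satisfy $p^2+|k|^2=O(|p|)$. So transport along $Q_k$ is possible, with fiber direction close to $a_\perp/|a_\perp|$ and orthogonal to $g$. The fiber of $Q_k$ over $a$ is the sphere
\[
\{b\perp a,\ |b|^2=|a|^2+|k|^2\},
\]
which is connected because $n\ge3$. Hence the property holds for every $p$ over $a$. It also persists when $a$ moves inside the chart in a narrow cone, subject to the inequalities above.

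The property does not depend on the chart. Indeed, Lemma \ref{transport} gives a point of type $k$ in the first chart that is remote for both. By \eqref{local}, on a ball of radius $\eps^{d+2}$ there is a holomorphic eigenvalue of $\cL(p)$ whose unit eigenvector has a $k$-th coefficient of modulus at least $1/2$. By Proposition \ref{normal} and \eqref{resolvent}, this eigenvalue is negligibly close to the sheet $\cE_k$ of the second chart. So \eqref{polar} is negligible in the second chart. Since (T2) fails there, the point has type $k$ in that chart as well.

\subsection{Proof of Proposition \ref{reach}}

Put $B=n(n+2)+1$. We use two facts, both obtained by summing the measures of the excluded slabs.
\begin{itemize}
\item[(D1)] Let $P$ be large and let $g'$ be primitive with $|g'|\le P$. Each half-cap of radius $P^{-1/2}$ in the unit sphere of $g'^\perp$ contains a vector $\eta'$ with $|\eta'\cdot h|\ge\max(P,|h|)^{-3n}$ for all $h\notin\Z g'$.
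\item[(D2)] Each half-cap of radius $N^{-B-2}$ in the unit sphere of $\R^n$ contains a vector $\eta$ that satisfies \eqref{dioph} and $|\eta\cdot h|\ge\max(N,|h|)^{-n(B+3)}$ for all $h\ne0$.
\end{itemize}

\noindent\textbf{Step 1: entering a chart.} Let $z^0\in\Sigma$, let $\Pi$ be a real plane, and let $r,\kappa>0$. On the part of $\Sigma$ where $p\in p^0+\Pi+i\Pi$ and $|p-p^0|\le r$, the function
\[
u=2|a-a^0|^2-|b-b^0|^2+\kappa\re(E-E^0)
\]
attains its maximum, by \eqref{range}. It is plurisubharmonic, and strictly so in $p$. An interior maximum would give a curve in $\Sigma$ on which $p$ is constant, which is impossible because the spectrum is discrete. So there is a point with
\begin{equation}\label{escape}
|p-p^0|=r,\qquad u\ge0.
\end{equation}
Start at a real point of $\Sigma$, with $\kappa=1$ and $r=R=N^{2A}$. We obtain a point with $|a|\ge R/3$ and $|p|+\sigma\le CR$.

Put $w_j=RN^{-j(n+2)}$, and let $\Lambda_j(a)$ be the span of the $h\in\Gamma$ with $|h|\le N$ and $|a\cdot h|\le w_j$. Suppose that $\dim\Lambda_j(a)\ge2$ and $\Lambda_{j+1}(a)=\Lambda_j(a)$. By Cramer's rule, the projection of $a$ on this space is $O(w_jN^{-3})$. Apply \eqref{escape} with $\Pi\subset\Lambda_j(a)$, $r=w_j/(2N)$ and $\kappa=cr^2/R^2$. The new point has $\sigma\le CR$ and $|a'-a|\ge r/3$. So $\Lambda_{j+1}(a')$ is a proper subspace of $\Lambda_j(a)$.

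Starting from $j=1$, we reach $\dim\Lambda_j\le1$ for some $j\le n$. Let $g$ be the primitive vector spanning $\Lambda_j$, or a suitable coordinate vector if $\Lambda_j=0$. By Lemma \ref{transport}(a), the chart $(N,g)$ contains a remote point of $\Sigma$ with
\begin{equation}\label{start}
|b|+\sigma\le C|a|,\qquad|a_\pl|\le\tfrac34|a|,\qquad|a\cdot h|\ge c|a|N^{-B}\quad(h\notin\Z g,\ |h|\le N).
\end{equation}
The last bound survives rotations of $a$ by an angle $O(N^{-B-2})$.

\medskip\noindent\textbf{Step 2: a quadric or an isolated block.} We claim that one of the following holds.
\begin{itemize}
\item[(A)] $\Sigma$ follows some $Q_k$ at a point that satisfies \eqref{start}.
\item[(B)] There are a large $R$, a site $k$ and a primitive $g'$ of length $O(R)$, a vector $\eta'$ as in (D1) with $P=R^2$, and a point of $\Sigma$ with
\[
|p-R^{4A}\eta'|\le CR,\qquad|E-m-(p-ik)^2|\le M.
\]
\end{itemize}

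Suppose first that our point has $|a_\pl|\ge3M$, and put $R=|a|$. If its label has one element, then (A) holds. Otherwise it has two sites $k,l$, both of length $O(R)$, with $|k-l|>N$. Let $g'$ be primitive and parallel to $k-l$. At points with these two sites, $p\cdot\hat g'$ is within $C/N$ of an imaginary constant. So transport with fiber direction $\hat g'$ is possible. Choose $\eta'$ by (D1), within $N^{-B-2}$ of $a/|a|$, in a half-cap facing away from $g^\perp$. Keeping $b$ fixed, move $a$ to $R\eta'$ and then to $R^{4A}\eta'$. On this path $|a_\pl|\ge2M$, and we reach (B).

Suppose next that $|a_\pl|<3M$. Take $g'=g$, and choose $\eta'$ within $N^{-B-2}$ of $a/|a|$. Let $\ell$ be a block of the label, and put $\nu=E-m-(p_\perp-i\ell)^2$. Then $|\nu|\le CR^2$. At points with this label, $\nu$ is within $M$ of some $y_k^2$. So $|\im\nu|\le C_1R$ as long as $|a_\pl|\le4M$ and $\nu=O(R^2)$.

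We move $p_\perp$ along the same path as before, using Lemma \ref{transport}(b) with $e=\hat g$ and $r=|a|N^{-B-3}$. At the current point $z^0$ we take
\begin{gather*}
U=\{|p_\perp-p^0_\perp|<r,\ |a_\pl|<4M,\ |p_\pl-p_\pl^0|<N^2,\ |\nu-\nu^0|<RN^2,\ |\im\nu|<2C_1R\},\\
\chi=\exp\Big(\frac{(p_\pl-p_\pl^0)^2}{N^2}-\frac{(\nu-\nu^0)^2}{R^2N^2}\Big).
\end{gather*}
If $U$ contains a remote point of $\Sigma$ with $|a_\pl|\ge3M$, we are back in the first case, with a larger value of $R$. The range of the chart allows this. Otherwise the hypotheses of the lemma hold, and we make the step. At most $N^{B+4}$ steps are needed. So $p_\pl=O(R)$ and $\nu=O(R^2)$ throughout, and we reach (B).

\medskip\noindent\textbf{Step 3: convergence to a branch point.} Assume (B). From now on $\pl$ and $\perp$ refer to $g'$. Let $\ell$ be the block of $k$, and put
\[
\nu=E-m-(p_\perp-i\ell)^2,\qquad X=p_\perp^2+|\ell|^2-m.
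\]
In the variables $(p,\nu)$ we have $D=p\cdot\nabla_p+(\nu-X)\partial_\nu$. Let $\mathsf D(\nu)$ be the discriminant of $u''+V_{g'}u=\nu u$. The spectrum of $\operatorname{diag}(y_k^2)+V_{g'}$ is described by the Hill curve
\[
\mathcal C=\{(p_\pl,\nu):\phi^0=0\},\qquad\phi^0=\mathsf D(\nu)-2\cosh(2\pi y_k/|g'|).
\]
Its branch points, where $\mathsf D'=0$, form a discrete set.

For $t\ge R^{4A}$, consider the region $|p-t\eta'|<R^{3/2}$, $|\nu|<R^3$, in the chart $(t^{1/(2A)},g')$. A site $l$ with $E-(p-il)^2=O(1)$ has length $O(R^{3/2})$, so it lies in the block $\ell$ by (D1). Thus $\cT$ does not meet the region, and $\phi$ and $D\phi$ are negligible on $\Sigma$. Since $X\sim t^2$ and $p\cdot\nabla_p\phi=O(t^{1/2})$, we get $|\partial_\nu\phi|\le1/t$. So the block has two eigenvalues within $Ct^{-1/d}$ of $E$. In particular, two of its sites $l\ne l'$ have $y_l^2$ and $y_{l'}^2$ within $C$ of $\nu$. This gives
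\[
p_\pl=\tfrac i2(l+l')_\pl+O(|l-l'|^{-1}),\qquad\nu=-\tfrac14|l-l'|^2+O(1).
\]
When $|l-l'|$ exceeds a large constant, these sets are uniformly separated from each other. In the remaining cases $g'$, $\nu$ and $a_\pl$ are bounded. By periodicity and compactness, $(p_\pl,\nu)$ is then within $o(1)$ of a branch point of one of finitely many Hill curves.

So $(p_\pl,\nu)$ is confined to a closed set, independent of $t$, whose components are locally finite and have bounded diameter. Consider the part of $\Sigma$ that lies in the component of our point. Its projection to $p_\perp$ is proper over a tube around the ray $t\eta'$, hence onto by Remmert's theorem. We now fix $g'$, $\ell$ and $\eta'$. Along a sequence $t\to\infty$, we obtain remote points with $p_\perp=t\eta'$ for which $(p_\pl,\nu)$ tends to a branch point $P_*$ of $\mathcal C$.

\medskip\noindent\textbf{Step 4: moving on the Hill curve.} Let $p_\perp=O(t)$ have real part $t\eta'+O(1)$, and let $(p_\pl,\nu)$ stay in a compact set. Up to a nonvanishing factor, the cluster polynomial is then $\phi^0+O(t^{-1+\delta})$. So points of $\Sigma$ with label $\{\ell\}$ satisfy, as $t\to\infty$,
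\begin{equation}\label{hill}
\phi^0=o(1),\qquad p_\pl\,\partial_{p_\pl}\phi^0+(\nu-X)\,\mathsf D'(\nu)=o(1+|X|).
\end{equation}

Since all gaps are open, the zeros of $\mathsf D'$ are real and satisfy $|\mathsf D|>2$; see \cite{mw}. Hence $p_\pl\,\partial_{p_\pl}\phi^0\ne0$ at every branch point, and $\mathcal C$ is smooth. It is also connected. Indeed, loops around simple zeros of $\mathsf D-2$ and $\mathsf D+2$ act on $y_k$ by the reflections $y\mapsto-y$ and $y\mapsto i|g'|-y$, and these act transitively on the fiber over $\nu$.

Take a small bidisc around $P_*$ whose closure contains no other branch point. By \eqref{hill}, there is $C_2$ such that no point with $|X|\ge C_2$ lies near its boundary. Fix a real unit vector $\xi\perp\eta',g'$. Using transport with fiber direction $\hat g'$, move $p_\perp=t\eta'+i\beta\xi$ from $\beta=0$ until $X=2C_2$. This happens at $\beta=t+O(1/t)$. Along a subsequence, the final values of $(p_\pl,\nu)$ converge to a point of $\mathcal C$. By \eqref{hill}, it is not a branch point.

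Now take any path in $\mathcal C$ from this point that avoids the branch points. Near the path, \eqref{hill} keeps $\nu$ within $o(1)$ of a branch $\nu(p_\pl)$, and gives $X=O(1)$. So, with $\beta$ fixed, transport with fiber direction $\eta'$ is possible along the path once $t$ is large. We end at $p_\pl=3M$ on a simple sheet. This gives (A), in the chart $(t^{1/(2A)},g')$.

The last transport applies to any fixed primitive $g'$ and any $\eta'$ as in (D1). Since $\mathcal C$ remains connected when its branch points are removed, it also proves the following for each fixed $k$:
\begin{equation}\label{jump}
\text{for large }t,\text{ if }\Sigma\text{ follows }Q_k\text{ at }t\eta'+3M\hat g',\text{ then it follows }Q_{k+g'}\text{ there.}
\end{equation}

\noindent\textbf{Step 5: infinitely many quadrics.} We now know that (A) holds, for some site $k_0$ and some chart $(N,g)$. Choose $\eta$ by (D2), in a half-cap at $a/|a|$ facing away from $g^\perp$. Move $a$ to the ray $t\eta$ and then outwards, passing to the chart $(t^{1/(2A)},g)$ each time $t$ doubles. Thus $\Sigma$ follows $Q_{k_0}$ at $t\eta$ for all large $t$. Fix $k_0$, $g$ and $\eta$.

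By Minkowski's theorem and \eqref{dioph}, there are infinitely many primitive $g'$ with $|g'\cdot\eta|\le1$. Take a long one, and choose $\eta'\in g'^\perp$ by (D1), with $P=|g'|^2$ and $|\eta'-\eta|\le3/|g'|$. Put $t=|g'|^{4A}$ and $N=|g'|^{1/(n+2)}$. On the segment from $t\eta$ to $t\eta'+g'$, \eqref{dioph} gives $|a\cdot h|\ge tN^{-n-1}$ for $0<|h|\le N$. So we can follow $Q_{k_0}$ along this segment in the chart $(N,g)$.

At its end we pass to the chart $(|g'|^2,g')$ and move to $t\eta'+3M\hat g'$. We then increase $t$, changing charts, until \eqref{jump} applies. Now we retrace the route on $Q_k$, where $k=k_0+g'$, and descend along the ray $t\eta$ to $t=|k|$. These sites $k$ form the set $\mathcal K$. \qed

\end{document}
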